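\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Infinite Log-Concavity and Total Positivity\\ for Independent Sets of Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_k(T)$ count the independent sets of size $k$ in a tree $T$. In 2020, Heilman showed that this sequence increases on its first 46.8\% for a uniformly random labelled tree on $n$ vertices, with high probability. The sequence is now known to be unimodal for every tree, although it need not be log-concave. We show that for a random tree the whole sequence is infinitely log-concave, except with probability $n^{1-2\gamma+o(1)}$. Here $\gamma\in[4/3,2]$ is the tail exponent of an explicit functional of the Poisson Galton--Watson tree. This failure exponent is exact, and it is also the exact exponent for ordinary log-concavity.

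We also determine the order of total positivity of the sequence: it is $n^{1-1/(2\gamma)+o(1)}$ with high probability.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite simple graph $G$, write $x_k(G)$ for the number of sets of $k$ pairwise non-adjacent vertices, and $\alpha(G)$ for the largest $k$ with $x_k(G)>0$. The list $x_0(G),\ldots,x_{\alpha(G)}(G)$ is the \textbf{independent set sequence} of $G$. Throughout, $T_n$ is a uniformly random tree on $\{1,\ldots,n\}$. We ask how regular the independent set sequence of $T_n$ is.

\begin{definition}
Let $a=(a_0,\ldots,a_\alpha)$ be a positive sequence, extended by zeros, and put
$$(La)_k:=a_k^2-a_{k-1}a_{k+1}.$$
The sequence is \textbf{log-concave} if $La\ge0$, and \textbf{infinitely log-concave} if $L^ta\geq0$ for all $t\geq1$. It is \textbf{totally positive of order $r$}, or $PF_r$, if all minors of order at most $r$ of the matrix $(a_{j-i})_{i,j\geq0}$ are nonnegative. We write $r(G)$ for the supremum of the $r$ such that the independent set sequence of $G$ is $PF_r$.
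\end{definition}

Log-concavity is the same as $PF_2$, and it implies unimodality. Alavi, Malde, Schwenk and Erd\H{o}s \cite{amse} asked whether every tree has a unimodal independent set sequence. Levit and Mandrescu \cite{lm} showed that the final third always decreases. Our starting point is the following result for random trees.

\begin{theorem}[{\cite{heilman}}]\label{heil}
For some $c>0$, the inequalities $x_0(T_n)<\cdots<x_{\lfloor .26543n\rfloor}(T_n)$ hold with probability at least $1-e^{-cn}$.
\end{theorem}

Basit and Galvin \cite{bg} showed that, with high probability, the sequence increases up to $.280n$ and decreases from $.347n$. The unimodality question was settled in 2026.

\begin{theorem}[{\cite{fang,lvz}}]
Every forest has a unimodal independent set sequence. If a forest $F$ has $n$ vertices and $n$ is large, the sequence is strictly log-concave at the indices $n/5\le k\le 17\alpha(F)/25$.
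\end{theorem}

Fang, Lu, Nevo, Yao and Zheng \cite{fang} proved both statements for large $n$, and noted that $n/5$ can be replaced by $\epsilon n$. Unimodality for all $n$ is due to Zhang and Li and to Li, Vallier and Zhang \cite{lvz}. Levit \cite{levit} proved log-concavity up to the first mode for all forests. On the other hand, log-concavity fails for a tree on 26 vertices \cite{kl}, and it can fail arbitrarily far from the end of the sequence \cite{galvin}.

\subsection{Independence Polynomials}

Put $I(G,z):=\sum_kx_k(G)z^k$. We apply the terms above to a polynomial through its coefficients. Both strengthenings of log-concavity hold when all zeros are real.

\begin{theorem}[{\cite{asw,branden}}]\label{brand}
Let $\sum_k a_kz^k$ be a polynomial with positive coefficients. Its zeros are all real if and only if it is $PF_r$ for every $r$. In that case the zeros of $\sum_k(La)_kz^k$ are all real and negative, so $a$ is infinitely log-concave.
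\end{theorem}

This applies to claw-free graphs \cite{cs}. It does not apply to $T_n$, which with high probability has non-real zeros of polynomially large modulus, as we will see.

\subsection{Our Contribution}

Write $x_*(G):=x_{\alpha(G)}(G)$. The root $o$ of a rooted tree $t$ is \textbf{essential} if $\alpha(t-o)<\alpha(t)$. Define
$$u(t):=\begin{cases}x_*(t-o)/x_*(t)&\text{if $o$ is essential,}\\ 1&\text{otherwise.}\end{cases}$$
Let $\tau$ be the Galton--Watson tree with Poisson$(1)$ offspring, and set
$$\gamma:=\sup\{s>0\colon \E\, u(\tau)^s<\infty\}.$$
In the Appendix we show that $4/3\le\gamma\le2$.

\begin{theorem}[\textbf{Main; Infinite Log-Concavity for Random Trees}]\label{main1}
The probability that the independent set sequence of $T_n$ is not infinitely log-concave equals
$$n^{1-2\gamma+o(1)}.$$
The probability that it is not log-concave also equals $n^{1-2\gamma+o(1)}$.
\end{theorem}

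So all iterated inequalities hold at all indices, outside an event of probability at most $n^{-5/3+o(1)}$. The theorem also shows that the exponentially small error of Theorem \ref{heil} is unattainable for these properties. It describes the shape of the sequence, and we do not address the position of the mode.

\begin{theorem}[\textbf{Second Main Theorem; Order of Total Positivity}]\label{main2}
Let $\kappa:=1-1/(2\gamma)$, so that $5/8\le\kappa\le3/4$. Then $\log r(T_n)/\log n\to\kappa$ in probability. Moreover,
$$\P\big(r(T_n)\le n^\beta\big)=n^{-2\gamma(\kappa-\beta)+o(1)},\qquad\forall\,0<\beta<\kappa.$$
\end{theorem}

The proofs have two parts.
\begin{itemize}
\item[(1)] We locate the zeros of $I(T_n,\cdot)$. They avoid a thin sector around the positive axis, and those of modulus more than $n^{1/(2\gamma)+o(1)}$ are almost exactly negative reals (Theorem \ref{zeros}).
\item[(2)] We convert this information into inequalities for the coefficients (Theorem \ref{abstract}). Conversely, one large zero near the imaginary axis limits the order of total positivity (Lemma \ref{schoen}).
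\end{itemize}

\subsection{Related Methods}

Passing from a Gaussian approximation to log-concavity is a classical method, used for forests in \cite{fang}. Lemma \ref{settle} is a local form of the criterion of Craven--Csordas and McNamara--Sagan \cite{cc,ms}. Such a local criterion is used by Xie, Zhang and Zhang \cite{xzz}, together with complex-analytic estimates for the iterates of $L$, to treat several explicit sequences. Lemma \ref{gaussL} is in the same spirit.

Saddle point estimates for Toeplitz minors of growing order appear in \cite{mich}. Our Lemma \ref{gaussD} instead adapts the loop equations of random matrix theory. Lemma \ref{schoen} localizes an argument of Schoenberg \cite{schoenberg}. The recursion in Lemma \ref{sector} is the standard one \cite{weitz}, and the trees of Lemma \ref{gadget} are modelled on the counterexamples of \cite{kl,galvin}.

\subsection{Open Questions}

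\begin{question}
Does $\gamma$ have a closed form? We only characterize it through the distributional equation \eqref{rde}.
\end{question}

\begin{question}
Which critical offspring distributions give conditioned Galton--Watson trees that are infinitely log-concave with high probability?
\end{question}

\subsection{Notation}

\begin{itemize}
\item For a polynomial $Q(z)=\sum_je_jz^j=\prod_i(1+\zeta_iz)$ with all $\zeta_i\neq0$, the $\zeta_i$ are its \textbf{parameters}. The number of $i$ with $|\zeta_i|\ge x$ is $\nu(x)$.
\item $e_j(G):=x_{\alpha(G)-j}(G)/x_*(G)$ and $Q_G(z):=\sum_je_j(G)z^j$. The parameters of $Q_G$, also called the parameters of $G$, are the negatives of the zeros of $I(G,\cdot)$.
\item $D_k(j):=\det(e_{j+b-a})_{0\le a,b<k}$.
\item $C,c>0$ are constants that may change from line to line. They are absolute in Sections \ref{secpre}--\ref{sectoe}. Later they may depend on fixed parameters, but never on $n$.
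\end{itemize}

\section{Preliminaries}\label{secpre}

\subsection{Minors}

Let $Q$ be a real polynomial of degree $\alpha$ with $Q(0)=1$, and let $s_\mu(Q)$ be the Schur function of its parameters. We use the following facts from \cite[Chapter I]{mac}.

The minors of $(e_{j-i})$ in rows $0,\ldots,k-1$ are the $s_\mu(Q)$ for shapes $\mu$ with at most $k$ columns. In particular $D_k(j)$ corresponds to the rectangle with $j$ rows and $k$ columns. Every other minor of order $k$ is zero or a skew Schur function $s_{\mu/\tilde\mu}$ of such a shape $\mu$. By the Littlewood--Richardson rule, this is a nonnegative combination of Schur functions of shapes inside $\mu$. Hence $Q$ is $PF_r$ if and only if $s_\mu(Q)\geq0$ for all $\mu$ with at most $r$ columns. Also
\begin{equation}\label{coprod}
s_\mu(Q_1Q_2)=\sum_{\tilde\mu\subseteq\mu}s_{\tilde\mu}(Q_1)s_{\mu/\tilde\mu}(Q_2),
\end{equation}
so products of $PF_r$ polynomials are $PF_r$.

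\begin{lemma}[\textbf{Fekete's Criterion}, cf.\ \cite{karlin}]\label{fekete}
Let $R\le\infty$. Suppose $D_k(j)>0$ whenever $k\le r$, $0\le j\le\alpha$ and $j+k\le R$. Then $s_\mu(Q)\ge0$ whenever $\mu$ fits in a rectangle with $j$ rows and $k\le r$ columns, where $j+k\le R$.
\end{lemma}
\begin{proof}
Let $\Delta_k$ denote a minor in rows $0,\ldots,k-1$, with increasing column indices less than $R$. It vanishes if its last column is at least $\alpha+k$. We show that it is positive otherwise, by induction on $k$ and then on the distance between its first column $a$ and its last column $c$.

Consecutive columns are covered by the hypothesis. Otherwise let $b\in(a,c)$ be an omitted column, and let $S$ be the set of columns of the minor other than $a,c$. The Pl\"ucker relation reads
$$\Delta_{k-1}(S,b)\Delta_k(S,a,c)=\Delta_{k-1}(S,a)\Delta_k(S,b,c)+\Delta_{k-1}(S,c)\Delta_k(S,a,b).$$
By induction $\Delta_{k-1}(S,c)\ge0$, and the other four minors besides $\Delta_k(S,a,c)$ are positive.
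\end{proof}

\begin{lemma}\label{radius}
Let $b_1,\ldots,b_k$ be real. In any interval of length $R$, the points $\rho$ with $\sum_i|\rho-b_i|^{-1}\le Ck\log(k+1)/R$ have measure at least $R/2$.
\end{lemma}
\begin{proof}
Discard the points within $R/(8k)$ of some $b_i$, a set of measure at most $R/4$. The integral of the sum over the remaining points is $O(k\log(k+1))$. Apply Markov's inequality.
\end{proof}

\subsection{Galton--Watson Trees}

Give each rooted tree $t$ on $\{1,\ldots,|t|\}$ the weight $e^{-|t|}/|t|!$. Up to labels, this is the law of $\tau$. Thus $T_n$, rooted at a fixed vertex, is $\tau$ conditioned on $|\tau|=n$. This event has probability at least $cn^{-3/2}$.

\emph{Cutting} $k$ distinct non-root vertices $v_1,\ldots,v_k$ means deleting the edges to their parents. It produces rooted trees $t_0,\ldots,t_k$, where $t_i$ has root $v_i$ for $i\ge1$. The tree is recovered by \emph{gluing}, that is, by naming the parent of each $v_i$.

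\begin{lemma}[\textbf{Cutting Lemma}]\label{cut}
Declare some of the tuples $(t,v_1,\ldots,v_k)$ to be allowed, in a way that ignores labels. Suppose that any given $t_0,\ldots,t_k$ have at most $D$ allowed gluings. Then, for nonnegative functions $f_i$ of rooted trees,
$$\E\sum_{(\tau,v_1,\ldots,v_k)\ \mathrm{allowed}}\ \prod_{i=0}^kf_i(t_i)\le D\prod_{i=0}^k\E f_i(\tau).$$
\end{lemma}
\begin{proof}
The labels can be distributed among the components in $|t|!/\prod_i|t_i|!$ ways. This factor turns the weight of $t$ into the product of the weights of the $t_i$.
\end{proof}

A \textbf{branch} of a tree is one of the two components left by deleting an edge, rooted at its endpoint of that edge.

\begin{lemma}[\textbf{Counting Branches}]\label{branch}
Let $\mathcal A$ be a class of rooted trees with $k<n$ vertices, let $p:=\P(\tau\in\mathcal A)$, and let $X$ count the branches of $T_n$ in $\mathcal A$. Then $\E X\le Cn(n/(n-k))^{3/2}p$. If $k=O(\log n)$, then
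$$\E X=(1+o(1))np,\qquad \E X(X-1)=(1+o(1))(np)^2.$$
\end{lemma}
\begin{proof}
There are $k!e^kp$ members of $\mathcal A$ on a given set of $k$ labels. By Cayley's formula,
$$\E X=\binom nk k!e^kp\,\frac{(n-k)^{n-k-1}}{n^{n-2}}.$$
Distinct branches of size $k<n/2$ are disjoint, so for such $k$,
$$\E X(X-1)=\frac{n!}{(n-2k)!}\,e^{2k}p^2\,\frac{(n-2k)^{n-2k}}{n^{n-2}}.$$
Now use Stirling's formula.
\end{proof}

\section{Iterating the Operator $L$}

Let $e=(e_0,\ldots,e_\alpha)$ be positive, and put $v_t(j):=(L^te)_{j-1}(L^te)_{j+1}/(L^te)_j^2$. Thus $v_t(0)=v_t(\alpha)=0$. Whenever the entries involved are positive,
\begin{equation}\label{update}
v_{t+1}(j)=\frac{v_t(j)^2\,(1-v_t(j-1))(1-v_t(j+1))}{(1-v_t(j))^2}.
\end{equation}
Call the index $j$ \textbf{settled} if there is $t=t(j)$ such that $(L^se)_j>0$ for all $s\le t$, and $v_t(j)\le3/8$. This is unaffected by replacing $e_j$ with $Cy^je_j$, where $C,y>0$.

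\begin{lemma}\label{settle}
If every index $0<j<\alpha$ is settled, then $e$ is infinitely log-concave.
\end{lemma}
\begin{proof}
We show by induction on $s$ that $L^se$ is positive on $[0,\alpha]$, and that $v_s(j)\le3/8$ whenever $t(j)\le s$. Assume this for $s$. Then $(L^{s+1}e)_j>0$: by definition if $t(j)>s$, and because $v_s(j)<1$ otherwise. If $t(j)\le s$, then \eqref{update} gives $v_{s+1}(j)\le(3/5)^2<3/8$.
\end{proof}

Real-rooted polynomials settle at a uniform rate.

\begin{lemma}\label{realL}
For each $k\ge1$ and $\eta>0$ there is $t$ with the following property. Every real-rooted polynomial with positive coefficients and degree more than $k$ has $v_s(k)\le\eta$ for all $s\ge t$.
\end{lemma}
\begin{proof}
By Theorem \ref{brand}, all iterates are real-rooted with positive coefficients. Once $v_s(k)\le3/8$, formula \eqref{update} shows that $v_s(k)$ shrinks by a factor of at most $24/25$ at each further step. By induction on $k$, it therefore suffices to show that $v_1(k)\le3/8$ when $v_0(k-1)$ is small enough in terms of $k$.

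Let $\zeta_1\ge\zeta_2\ge\cdots>0$ be the parameters, scaled so that $\sum_{i\ge k}\zeta_i=1$. Let $f_i$ and $p_i$ be the elementary symmetric functions and power sums of $\zeta_k,\zeta_{k+1},\ldots$.

Suppose $k\geq2$. Any $k-1$ parameters omit parameters of total at least $1$, so $ke_k\ge e_{k-1}$. Removing the last element of each $(k-1)$-set gives $e_{k-1}\le(1+\zeta_{k-1})e_{k-2}$. So $v_0(k-1)\ge1/(k(1+\zeta_{k-1}))$. As $v_0(k-1)\to0$, we thus have $\zeta_{k-1}\to\infty$, and
$$e_{k-1+i}=\zeta_1\cdots\zeta_{k-1}(f_i+o(1)),\qquad 0\le i\le3.$$
For $k=1$ this holds with no error.

Now $f_0=f_1=1$ and $p_2=1-2f_2\geq0$. By Cauchy--Schwarz $p_3\ge p_2^2$, so
$$6f_3=1-3p_2+2p_3\ge(1-p_2)(1-2p_2)=2f_2(4f_2-1).$$
Then \eqref{update} gives
$$v_1(k)\le\frac{f_2^2-f_3}{(1-f_2)^2}+o(1)\le\frac{f_2}{3(1-f_2)}+o(1)\le\frac13+o(1).\qedhere$$
\end{proof}

Next we treat indices near which the coefficients look Gaussian. Let $A\geq4$ be a large absolute constant, to be fixed in Lemma \ref{gaussD}.

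\begin{definition}\label{gaussdef}
Let $Q$ have positive coefficients. The index $j$ is \textbf{$K$-Gaussian} if there are $y>0$ and $\sigma\in[AK,K^2]$ such that $\varphi(\theta):=e^{-ij\theta}Q(ye^{i\theta})/Q(y)$ satisfies:
\begin{itemize}
\item[(G1)] $\varphi(\theta)=\exp(-\sigma^2\theta^2/2+E(\theta))$ on the complex disc $|\theta|\le K/\sigma$, where $E$ is analytic and $|E(\theta)|\le|\sigma\theta|^3/(AK)$;
\item[(G2)] $|\varphi(\theta)|\le e^{-K^2/4}$ for real $\theta$ with $K/\sigma\le|\theta|\le\pi$.
\end{itemize}
\end{definition}

Note that $\varphi(-\theta)=\overline{\varphi(\theta)}$ for real $\theta$, and that for every integer $x$,
\begin{equation}\label{fourier}
c_x:=\frac{e_{j+x}y^{j+x}}{Q(y)}=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)e^{-ix\theta}\,d\theta.
\end{equation}

\begin{lemma}\label{gaussL}
If $K$ is sufficiently large, every $K$-Gaussian index is settled.
\end{lemma}
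\begin{proof}
Let $h:=\lceil\log_2(4\sigma^2)\rceil=O(\log K)$. By (G1), the entire function
$$G(x):=\frac1{\sqrt{2\pi}}\int_{-K}^K\varphi(w/\sigma)e^{-iwx/\sigma}\,dw$$
equals $e^{-x^2/(2\sigma^2)}+O(1/K)$ for complex $|x|\le\sigma$. At integers it differs from $\sqrt{2\pi}\sigma c_x$ by $O(\sigma e^{-K^2/4})$, by (G2). Add to $G$ the Lagrange polynomial that corrects these differences at the integers $|x|\le h+1$. On $|x|\le\sigma$ this polynomial is at most $\sigma^{O(h)}e^{-K^2/4}\le1/K$. We obtain a function
$$a_0(x)=\exp\big(g_0(x)-x^2/(2\sigma^2)\big),\qquad |x|\le\sigma,$$
which agrees with $\sqrt{2\pi}\sigma c_x$ at those integers. Here $g_0$ is analytic, real on the real axis, and $O(1/K)$.

Put $a_{t+1}(x):=a_t(x)^2-a_t(x-1)a_t(x+1)$. Let $\|\cdot\|_t$ be the maximum on the disc of radius $R_t:=\sigma(\frac12+\frac1{t+2})$. We claim that, for $t\le h$, on this disc
\begin{equation}\label{ansatz}
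a_t(x)=C_t\exp\big(2^t(g_t(x)-x^2/(2\sigma^2))\big),\qquad C_t>0,\quad\|g_t\|_t=O(1/K),
\end{equation}
with $g_t$ analytic and real on the real axis.

Assume this up to time $t$. Put $q_t:=2^t/\sigma^2\leq8$ and $\xi(x):=\sigma^2(g_t(x+1)-2g_t(x)+g_t(x-1))$. Since $R_t-R_{t+1}=\sigma/((t+2)(t+3))\ge2$, Cauchy's estimate gives $\|\xi\|_{t+1}\le C(t+2)^4\|g_t\|_t=o(1)$. Also
$$a_{t+1}=a_t^2\big(1-e^{-q_t(1-\xi)}\big)=a_t^2\,(1-e^{-q_t})(1+O(|\xi|)).$$
So $a_{t+1}$ has the required form, with
$$\|g_{t+1}\|_{t+1}\le\big(1+C(t+2)^42^{-t}\big)\|g_t\|_t.$$
The infinite product of these factors converges, which proves \eqref{ansatz}.

For $t\le h$ and $x\in\{-1,0,1\}$, the number $a_t(x)>0$ is the corresponding entry of $L^t(\sqrt{2\pi}\sigma c)$. Finally $v_h(j)=e^{-q_h(1-o(1))}\le3/8$, since $q_h\ge4$.
\end{proof}

\section{Toeplitz Minors}\label{sectoe}

We prove positivity of $D_r(j)$ by deforming to a case where it is evident, and showing that the determinant never vanishes along the way.

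\begin{lemma}[\textbf{Minors in the Bulk}]\label{gaussD}
Let $A$ and then $K$ be sufficiently large. If $j$ is $K$-Gaussian and $r\le K^2/\log^2K$, then $D_r(j)>0$.
\end{lemma}
\begin{proof}
For $0\le t\le1$, let $\varphi_t:=\exp(-\sigma^2\theta^2/2+tE)$ on $|\theta|\le K/\sigma$, and $\varphi_t:=t\varphi$ elsewhere on $[-\pi,\pi]$. The $r\times r$ Toeplitz determinant of the Fourier coefficients of $\varphi_t$ is real and continuous in $t$. It is positive at $t=0$, because $\varphi_0\ge0$. At $t=1$ it is a positive multiple of $D_r(j)$, by \eqref{fourier}. Suppose that it vanishes for some $t$.

\emph{Step 1: a degenerate orthogonal polynomial.} Substitute $x=2\sigma\tan(\theta/2)$, and put $\omega(x):=\varphi_t(\theta)(1+x^2/(4\sigma^2))^{-r}$. A null vector of the Toeplitz matrix becomes a nonzero polynomial $P$ of degree less than $r$ with
\begin{equation}\label{orth}
\int_{\mathbb R}\omega Pp\,dx=0\qquad\text{for all polynomials $p$ of degree less than }r.
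\end{equation}
Normalize the absolute values of the coefficients of $P$ to have sum $1$.

Let $R:=K/8$, and note that $\sigma^{O(r)}=e^{o(R^2)}$. By (G1) and $\sigma\ge AK$, on the disc $|x|\le4R$ we have $\omega=e^{-U}$, where
$$U(x)=x^2/2-\tilde E(x),\qquad|\tilde E(x)|\le C|x|^2/A.$$
For large $A$ it follows that $|U'(x)-x|\le|x|/2$ on $|x|\le3R$. For real $|x|\ge R$, (G1) and (G2) give $|\omega(x)|\le e^{-R^2/16}(1+x^2/(4\sigma^2))^{-r}$.

Define $\Phi(f):=\int_{-R}^R\omega P^2f\,dx$ and $\epsilon_0:=e^{-R^2/20}$. Apply \eqref{orth} to $p=P$, and to $p=P/(x-a)$ for a zero $a$ of $P$ with $|a|\le3R$. The coefficients of the latter are $\sigma^{O(r)}$, so the tail bound gives
\begin{equation}\label{small}
|\Phi(1)|\le\epsilon_0,\qquad|\Phi(1/(x-a))|\le\epsilon_0.
\end{equation}
For analytic $p$, integrating $(\omega P^2p)'$ gives
\begin{equation}\label{loop}
\Big|\Phi\Big(U'p-p'-2\sum_{a}\frac p{x-a}\Big)\Big|\le\epsilon_0\max_{[-R,R]}|p|,
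\end{equation}
where $a$ runs over all zeros of $P$, with multiplicity.

\emph{Step 2: $\Phi$ is small on all analytic functions.} By Lemma \ref{radius} there are radii $3R\ge\rho_0>\cdots>\rho_H\ge2R$, with $H\ge R^2/20$ and gaps at least $8/R$, such that
$$\sum_a\big|\rho_i-|a|\big|^{-1}\le Cr\log(r+1)/R=o(R).$$
Let $\|\cdot\|_i$ be the maximum on $|x|\le\rho_i$. Given $f_i$ analytic on this disc, put $p:=(f_i-f_i(0))/U'$. This is analytic, and $\|p\|_i\le2\|f_i\|_i/R$. Define
$$f_{i+1}:=p'+2\sum_{|a|<\rho_{i+1}}\frac{p-p(a)}{x-a}+2\sum_{|a|>\rho_{i+1}}\frac p{x-a}.$$
By Cauchy's estimate and the maximum principle,
$$\|f_{i+1}\|_{i+1}\le(R/8+o(R))\|p\|_i\le\|f_i\|_i/2.$$
By \eqref{small} and \eqref{loop}, $|\Phi(f_i)-\Phi(f_{i+1})|\le5r\epsilon_0\|f_i\|_i$. Since $|\Phi(f_H)|\le e^{o(R^2)}\|f_H\|_H$, we conclude that
\begin{equation}\label{phismall}
|\Phi(f_0)|\le e^{-R^2/40}\|f_0\|_0.
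\end{equation}

\emph{Step 3: a contradiction.} Take $f_0:=e^{-\tilde E}\bar P^2$, where $\bar P$ has the conjugate coefficients of $P$. For large $A$ we have $\|f_0\|_0\le e^{R^2/80}$. On the other hand, the mean of $\log|x-a|$ over $[-1,1]$ is at least $\log(1+|a|)-C$. So the mean of $\log|P|$ there is at least $-Cr$, and Jensen's inequality gives
$$\Phi(f_0)=\int_{-R}^Re^{-x^2/2}|P|^4dx\ge e^{-Cr}=e^{-o(R^2)}.$$
This contradicts \eqref{phismall}.
\end{proof}

\begin{lemma}[\textbf{Minors at the Edge}]\label{edgeD}
Let $F(z)=\sum e_jz^j$ have real coefficients and $F(0)=1$. Suppose that on $|z|\le R$ it is analytic, has no zeros, and satisfies $|F'/F-N|\le N/4$, where $N>0$. If $C(j+r)\log(j+r+1)\le NR$, then $D_r(j)>0$.
\end{lemma}
\begin{proof}
For $e^{Nz}$ the determinant is $N^{jr}\prod_{a<r}a!/(j+a)!>0$. The functions $e^{(1-t)Nz}F^t$, $0\le t\le1$, all satisfy the hypothesis. So it suffices to show that $D_r(j)\ne0$, and we may assume $j\ge1$.

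If $D_r(j)=0$, there are polynomials $P\neq0$ and $\tilde P$, of degrees less than $r$ and $j$ respectively, with $FP=\tilde P+O(z^{j+r})$. They vanish at $0$ to the same order $h$. Then
$$G:=\frac{F'}F+\frac{P'}P-\frac{\tilde P'}{\tilde P}$$
has a zero of order at least $j+r-h-1$ at the origin. It has at most $j+r-2h-2$ poles in the disc, all simple.

By Lemma \ref{radius}, there is a circle $|z|=\rho\in[R/2,R]$ on which $|P'/P|+|\tilde P'/\tilde P|\le N/2$. On this circle $|G-N|<N$. So $G$ has equally many zeros and poles inside it, a contradiction.
\end{proof}

The last lemma of this section goes in the opposite direction.

\begin{lemma}[\textbf{A Local Schoenberg Bound}]\label{schoen}
Let $Q$ be a $PF_r$ polynomial with $Q(0)=1$. If $Q(z_0)=0$ and $|\arg z_0|\le3\pi/5$, then $r\le C(1+\log Q(16|z_0|))$.
\end{lemma}
\begin{proof}
We may assume $z_0=e^{i\theta}$ and $r\ge20$. Let $H:=\lfloor3r/2\rfloor$. By a union bound, there is $\psi$ such that $|\cos(j\theta+\psi)|\ge1/(2H+2)$ for $0\le j\le H$. These cosines change sign $h-1$ times, for some $h\le 0.9r+2\le r$.

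We claim that there is a real polynomial $P\neq0$ of degree less than $h$ such that the coefficients $f_j$ of $PQ$ satisfy $f_j\cos(j\theta+\psi)\ge0$ for $j\le H$. Consider the matrix $(e_{j-i})$ with rows $0\le i<h$ and columns $0\le j\le H+\deg Q+h$. It has rank $h$ and nonnegative maximal minors.

Suppose first that these minors are all positive. Let $j_1<\cdots<j_{h-1}$ be the indices at which a new sign begins. The determinant of the columns $j_1,\ldots,j_{h-1},j$, as a function of $j$, is a nontrivial combination of the rows. It has the required signs, up to an overall sign. In general, multiply the matrix on the right by the strictly totally positive matrix $(q^{(a-b)^2})$, $0<q<1$. This makes all maximal minors positive. Normalize the resulting combination and let $q\to0$ along a subsequence. The claim follows.

Write $\|\cdot\|$ for the sum of the absolute values of the coefficients. Since $\Re(e^{i\psi}(PQ)(z_0))=0$, we have $\sum_{j\le H}|f_j|\le(2H+2)\sum_{j>H}|f_j|$. Hence
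$$\|PQ\|\le(2H+3)\sum_{j>H}|f_j|\le(2H+3)16^{r-H}\|P\|\,Q(16).$$
On the other hand, $\|PQ\|$ is at least the Mahler measure of $PQ$, which is at least $2^{-r}\|P\|\,Q(0)$. So $2^r\le12(r+1)Q(16)$.
\end{proof}

\section{Positivity Arguments: Abstract Version}

Fix $0<\epsilon\le10^{-3}$ and $C_0\geq1$. Put $\delta:=n^{-\epsilon}$, and let $n^{1/5}\le M\le\delta^{50}n$.

\begin{definition}
A polynomial $Q$ of degree $\alpha\le n$, with positive coefficients and $Q(0)=1$, is \textbf{$M$-admissible} if:
\begin{itemize}
\item[(A1)] every parameter satisfies $|\arg\zeta|\le\pi-\delta$;
\item[(A2)] $Q(z)/(1+z)^{\lceil\delta n\rceil}$ is a polynomial with nonnegative coefficients;
\item[(A3)] $\nu(x)\le C_0+\delta^{-2}nx^{-4/3}$ for all $x\ge1$;
\item[(A4)] every parameter with $|\zeta|\ge M$ satisfies $|\arg\zeta|\le1/n$.
\end{itemize}
\end{definition}

Condition (A3) implies, for $0<y\le1$,
\begin{equation}\label{minsum}
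\sum_\zeta\min(1,|\zeta|y)=y\int_0^{1/y}\nu(x)\,dx\le C_0+4\delta^{-2}ny.
\end{equation}

\begin{theorem}[\textbf{From Zeros to Coefficients}]\label{abstract}
Let $n$ be large in terms of $\epsilon$ and $C_0$. If $Q$ and its reversal $z^\alpha Q(1/z)/e_\alpha$ are both $M$-admissible, then $Q$ is infinitely log-concave, and it is $PF_r$ for $r=\lfloor\delta^{25}n/M\rfloor$.
\end{theorem}
\begin{proof}
By Lemmas \ref{fekete} and \ref{settle}, it suffices to show that each $0<j<\alpha$ is settled and has $D_k(j)>0$ for all $k\le r$. (Clearly $D_k(0),D_k(\alpha)>0$.)

Let $J(y):=yQ'(y)/Q(y)$ and $\sigma^2:=yJ'(y)$. These are the mean and variance of the distribution $(e_iy^i/Q(y))_i$. Reversal replaces $J(1)$ by $\alpha-J(1)$, so we may assume $j=J(y)$ with $0<y\le1$. Define $\varphi$ as in Definition \ref{gaussdef}, and put $E(\theta):=\log\varphi(\theta)+\sigma^2\theta^2/2$. This vanishes to third order at $0$. Let $y_1:=\delta^7/M$.

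\emph{Case 1: $y\ge y_1$.} Then $ny\ge\delta^{-43}$. For complex $|\theta|\le\delta/2$, the point $w=\zeta ye^{i\theta}$ satisfies $|1+w|\ge(1+|w|)\sin(\delta/4)$, by (A1). So the first three derivatives of $\log(1+w)$ in $\theta$ are $O(\delta^{-3}\min(1,|\zeta|y))$. Summing with \eqref{minsum},
\begin{equation}\label{upper}
J(y)\le C\delta^{-5}ny,\qquad\sigma^2\le C\delta^{-5}ny,\qquad|E(\theta)|\le C\delta^{-5}ny|\theta|^3.
\end{equation}
The binomial factor in (A2) gives $\sigma^2\ge\delta ny/4$, and $|\varphi(\theta)|\le e^{-c\delta ny\theta^2}$ for $\theta\in[-\pi,\pi]$. In particular $|E(\theta)|\le C\delta^{-6}\sigma^2|\theta|^3$.

Take $K:=\delta^7\sqrt{ny}$. Then $K/\sigma\le2\delta^{13/2}$ and $\sigma\le K^2$, and (G1) holds. For real $\theta$ with $K/\sigma\le|\theta|\le c\delta^6$ we have $|\varphi|\le e^{-\sigma^2\theta^2/4}\le e^{-K^2/4}$. For $c\delta^6\le|\theta|\le\pi$ we have $|\varphi|\le e^{-c\delta^{13}ny}\le e^{-K^2/4}$. So $j$ is $K$-Gaussian. As $K^2\ge\delta^{21}n/M$, Lemmas \ref{gaussL} and \ref{gaussD} finish this case.

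\emph{Case 2: $y<y_1$.} By \eqref{upper}, $j\le J(y_1)\le C\delta^2n/M$. Write $Q=Q_1Q_2$, where $Q_1$ has the parameters with $|\zeta|<M$. Let $N$ be their sum, a real number. Integrating (A3) and using the bounds on $M$,
\begin{equation}\label{split}
\sum_{|\zeta|<M}|\zeta|^2\le\delta^{10}nM,\qquad\sum_{|\zeta|\ge M}\min(1,|\zeta|x)\le C_0+\delta^{10}nx\quad(0<x\le1/M).
\end{equation}
The first bound gives
\begin{equation}\label{logder}
|Q_1'(z)/Q_1(z)-N|\le2\delta^{10}nM|z|,\qquad|z|\le1/(2M).
\end{equation}
At $x=1/(2M)$, condition (A2) gives $J(x)\geq\delta nx/2$. By (A4), \eqref{split} and \eqref{logder}, $J(x)\le Nx+C_0+2\delta^{10}nx$. Hence $N\ge\delta n/3$.

\emph{Minors in Case 2.} Lemma \ref{edgeD} shows that the minors $D_k(i)$ of $Q_1$ are positive for $i+k\le\delta^{3/2}n/M$. This range includes $i\le j$, $k\le r$. So Lemma \ref{fekete} gives $s_{\tilde\mu}(Q_1)\ge0$ for all $\tilde\mu$ inside the rectangle $\mu$ with $j$ rows and $k\le r$ columns.

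The polynomial $Q_2$ is $PF_r$. Indeed its linear factors have positive parameters. Each remaining factor has parameters $|\zeta|e^{\pm i\vartheta}$ with $0<\vartheta\le1/n$, and for these
$$s_{(a,b)}=|\zeta|^{a+b}\sin((a-b+1)\vartheta)/\sin\vartheta\ge0,\qquad b\le a\le r.$$
Now \eqref{coprod} gives $D_k(j)=s_\mu(Q)\ge s_\mu(Q_1)>0$.

\emph{Settling in Case 2, for $j\ge j_0$.} Here $j_0$ is a large constant. By \eqref{logder},
$$\log Q_1(ye^{i\theta})=Nye^{i\theta}+o(Ny)\qquad\text{for complex }|\theta|\le4.$$
By (A4) and \eqref{split}, the first three $\theta$-derivatives of $\log Q_2(ye^{i\theta})$ are $O(1)+o(Ny)$ for $|\theta|\le1$. So both $j$ and $\sigma^2$ equal $(1+o(1))Ny+O(1)$. For large $j_0$ we get $0.9Ny\le\sigma^2\le1.1Ny$, and $|E(\theta)|\le C'\sigma^2|\theta|^3$ on $|\theta|\le1$, with $C'\ge1$ independent of $j_0$.

Take $K:=c'\sigma$, where $c':=1/(AC')$. Then (G1) holds. Since $Q_2$ has nonnegative coefficients, for $c'\le|\theta|\le\pi$ we have
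$$|\varphi(\theta)|\le\exp\big(-Ny(1-\cos c'-o(1))\big)\le e^{-K^2/4}.$$
For large $j_0$, the index $j$ is therefore $K$-Gaussian with $K$ large, and Lemma \ref{gaussL} applies.

\emph{Settling in Case 2, for $j<j_0$.} Compare $Q$ with the real-rooted polynomial
$$Q^*(z):=(1+Nz/n)^n\prod_{|\zeta|\ge M}(1+|\zeta|z).$$
By \eqref{logder}, $Q_1(z/N)\to e^z$ locally uniformly. By (A4), each fixed coefficient of $Q_2$ changes by a factor $1+o(1)$ when the parameters are replaced by their moduli. So each fixed coefficient of $Q$ is $1+o(1)$ times that of $Q^*$, uniformly in $Q$.

Lemma \ref{realL} gives a constant $t$ such that $Q^*$ has $v_t(j)\le1/4$ for all $j<j_0$. By Theorem \ref{brand} and Newton's inequalities, $Q^*$ has $v_s(i)\le i/(i+1)$ for all $s,i$. So we may apply \eqref{update} $t$ times, staying away from its singularity. We find that, for bounded $i$ and $s\le t$, the entries $(L^se)_i$ are positive and the ratios $v_s(i)$ of $Q$ and $Q^*$ differ by $o(1)$. Hence $j$ is settled.
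\end{proof}

\section{Large Independent Sets of Rooted Trees}

Let $t$ have root $o$, and let $t_i$ be the subtrees at its children $o_i$. Call a vertex essential if it is the essential root of the subtree formed by it and its descendants. If $o$ has $k$ essential children, the largest independent set containing $o$ has size $\alpha(t-o)+1-k$. So \emph{a vertex is essential exactly when none of its children is}.

If $o$ is essential, then $u(t)=\prod_ix_*(t_i)/x_*(t_i-o_i)$. The $i$th factor is $1$ if $o_i$ has at least two essential children. Otherwise $o_i$ has exactly one. Cutting that child splits $t_i$ into a lower tree $t_i'$ and an upper tree $t_i''$, both with essential roots. Separating the maximum independent sets of $t_i$ according to whether they contain $o_i$, we get
\begin{equation}\label{urec}
u(t)=\prod_{i\colon o_i\text{ has exactly one essential child}}\Big(1+\frac{u(t_i')}{u(t_i'')}\Big).
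\end{equation}
In particular $u\ge1$.

A non-root vertex with at least two leaf children lies in no maximum independent set of $t$ or of $t-o$. Therefore
\begin{equation}\label{prune}
\text{deleting such a vertex and its descendants does not change }u(t).
\end{equation}

\begin{lemma}[\textbf{Upper Bound}]\label{blocks}
Let $t$ be a rooted tree and $j\ge1$. One can cut at most $4j$ vertices so that the components $t_0,\ldots,t_k$ satisfy $e_j(t)\le(2|t|)^j\prod_iu(t_i)$.
\end{lemma}
\begin{proof}
Pair each non-essential vertex with one of its essential children. This partitions $t$ into \emph{blocks}, each consisting of an essential vertex, alone or with its parent. Blocks are cliques, and the essential vertices form an independent set. So the independence number of any union of blocks is the number of those blocks.

Let $t^W$ be $t$ with the blocks in $W$ removed. An independent set of size $\alpha(t)-j$ misses exactly $j$ blocks, so
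$$x_{\alpha(t)-j}(t)=\sum_{|W|=j}x_*(t^W).$$
There are at most $|t|^j$ terms. (If there are none, the lemma is trivial.) Let $W$ give the largest term. Form $W^+$ by adding to $W$ the block of the parent of each one-vertex block in $W$, when this parent exists. Then $|W^+|\le2j$ and $x_*(t^W)\le2^jx_*(t^{W^+})$.

Cut all non-root vertices in the blocks of $W^+$. For the essential vertex $w$ of such a block, let $t_w$ be the component rooted at $w$. The forest $t_w-w$ is a union of blocks, so $w$ is essential in $t_w$.

Starting from $t^{W^+}$, restore the blocks in order of increasing depth of $w$, taking one-vertex blocks first at each depth. Let $F$ be the forest just before the block of $w$ is restored, and $F'$ the forest just after. The parent of $w$ and all deeper blocks of $W^+$ are absent from $F$. So $F$ is the disjoint union of $t_w-w$ and a forest $F_0$, with no edge between $t_w$ and $F_0$. Maximum independent sets of $t_w$ and $F_0$ combine to give one of $F'$. Hence
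$$x_*(F)=u(t_w)\,x_*(t_w)\,x_*(F_0)\le u(t_w)\,x_*(F').$$
Multiply these inequalities, and use $u\ge1$ for the other components.
\end{proof}

\begin{lemma}[\textbf{Trees with Large Non-Real Zeros}]\label{gadget}
Fix $\eta>0$. For large $Y$ there is a class $\mathcal H_Y$ of rooted trees, all of the same size $O(\log Y)$ and with degrees bounded in terms of $\eta$, such that
$$Y^{-2\gamma-\eta}\le\P(\tau\in\mathcal H_Y)\le Y^{-2}.$$
For each $g\in\mathcal H_Y$ there is $Y_g\ge Y$ such that $Q_g(z/Y_g)\to1+z^2$ as $Y\to\infty$, uniformly in $g$ and in bounded $z$.
\end{lemma}
\begin{proof}
Let $\eta':=\min(\eta,1)/10$. Since $\E u(\tau)^{\gamma+\eta'}=\infty$, there are arbitrarily large $u_0$ with $\P(u_0\le u(\tau)<2u_0)\ge2u_0^{-\gamma-2\eta'}$. Fix a large such $u_0$. Choose a finite class $\mathcal F_1$ of trees with $u\in[u_0,2u_0)$ and probability at least $u_0^{-\gamma-2\eta'}$.

Let $\mathcal F_{k+1}$ consist of the following trees. The root has two children, each with one child, and the subtrees at the two grandchildren lie in $\mathcal F_k$ and $\mathcal F_1$. Then
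$$\P(\tau\in\mathcal F_{k+1})\ge\tfrac12e^{-3}\,\P(\tau\in\mathcal F_k)\,\P(\tau\in\mathcal F_1).$$
All roots are essential, and \eqref{urec} gives $u_0^k\le u\le(8u_0)^k$ on $\mathcal F_k$. Put $x:=Y^{2/3}$ and $k:=\lceil\log x/\log u_0\rceil$, and restrict $\mathcal F_k$ to its most likely size. If $u_0$ was large enough, we obtain a class $\mathcal F$ of probability at least $x^{-\gamma-3\eta'}$, on which $x\le u\le x^{5/4}$.

For $0<y\le1$, let $R(t):=\max(Q_t(y),Q_{t-o}(y))$. Let $N[o]$ be the closed neighborhood of the root. If $o$ is essential, then $Q_t(z)=Q_{t-N[o]}(z)+u(t)zQ_{t-o}(z)$. If $o$ has exactly one essential child, then $Q_t$ is a convex combination of $Q_{t-N[o]}$ and $Q_{t-o}$. In both cases $R(t)\le(1+u(t)y)\prod_iR(t_i)$, the product being over the subtrees at the children. Also $R\le1+Cy$ on the finite class $\mathcal F_1$. Hence $R(t)\le(1+Cx^{5/4}y)^{|t|}$ on $\mathcal F$. As the coefficients are nonnegative, $Q_t(z)$ and $Q_{t-o}(z)$ tend to $1$ uniformly for $|z|=O(1/Y)$.

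Let $\mathcal H_Y$ consist of the trees $g$ whose root has three children, with subtrees $t_1,t_2,t_3\in\mathcal F$. Its probability is $\P(\tau\in\mathcal F)^3/(6e)$. This lies in the stated range, since $\P(\tau\in\mathcal F)\le Cx^{-4/3}$ by Lemma \ref{gamma}. With $Y_g^2:=u(t_1)u(t_2)u(t_3)$, we have
$$Q_g(z)=\prod_{i=1}^3Q_{t_i}(z)+Y_g^2z^2\prod_{i=1}^3Q_{t_i-o_i}(z).\qedhere$$
\end{proof}

\section{Random Trees}

Fix $0<\epsilon\le10^{-3}$ and put $\delta:=n^{-\epsilon}$, $C_1:=100/\epsilon$. Fix any integer $d\ge1+(8C_1+2)/\epsilon$. Let $\ell:=\lceil\log^2n\rceil$ and $m:=\lceil\log^{11}n\rceil$. We always assume that $n$ is large.

A \textbf{gate} of a tree $T$ is a vertex of degree $d+2$ with at least $d$ leaf neighbors. Let $B$ be the set of gates. The components of $T-B$ are the \textbf{pieces} of $T$. Let $P_4^\bullet$ be the path on four vertices, rooted at an inner vertex. A tree on $n$ vertices is \textbf{tame} if:
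\begin{itemize}
\item every path with $\ell$ vertices contains a gate, and also a vertex to which a branch $P_4^\bullet$ is attached;
\item every ball of radius $\lceil\log^4n\rceil$ has at most $m$ vertices.
\end{itemize}
In a tame tree, each piece has diameter less than $\ell$, at most $m$ vertices, and at most $m$ neighbors.

\begin{lemma}\label{tame}
$T_n$ is tame with probability $1-O(n^{-10})$.
\end{lemma}
\begin{proof}
It suffices to treat paths and balls starting at the root of $\tau$, with failure probability smaller than any power of $1/n$. We may then condition on $|\tau|=n$ and take a union bound over the roots.

The expected number of descending paths with $\ell$ vertices from the root is $1$. Under the corresponding size-biased law, the vertices of the path carry independent Poisson$(1)$ families of side subtrees. Each such family consists of exactly $d$ leaves with a fixed positive probability, and it includes $P_4^\bullet$ with a fixed positive probability. So the expected number of offending paths is $O(e^{-c\ell})$.

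Let $R:=\lceil\log^4n\rceil$ and let $Z_k$ be the size of generation $k\le R$. The number $\E(1+x)^{Z_k}-1$ is the $k$th iterate of $x\mapsto e^x-1$, and $e^x-1\le x+x^2$ on $[0,1]$. Starting from $x=1/(4R)$, these iterates stay below $1/(2R)$. Hence $\P(Z_k\ge8R\log^2n)\le2e^{-\log^2n}$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{sector}
If $T$ is tame, then $Q_T$ satisfies (A1) and (A2), and its reversal $I(T,\cdot)$ is $M$-admissible for every $M\geq n^{1/5}$.
\end{lemma}
\begin{proof}
Root $T$ anywhere. Define $R_v:=\lambda\prod_w(1+R_w)^{-1}$, where $w$ runs over the children of $v$. If no $1+R_v$ vanishes, then $I(T,\lambda)=\prod_v(1+R_v)$.

Define $S_v:=1+\sum_w\vartheta_wS_w$, where $\vartheta_w=1/2$ if $w$ is a gate and $\vartheta_w=1$ otherwise. Then $S_v$ is a sum over $v$ and its descendants, each weighted by a factor $1/2$ for every gate on the way down. At most $m$ of them lie within distance $\lceil\log^4n\rceil$, and each of the others has weight at most $1/n$. So $S_v\le m+1$.

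Let $\lambda\neq0$ and $|\arg\lambda|\le\delta$. We show by induction from the leaves that $|\arg R_v|\le\delta S_v<1$. For a child $w$ we have $|\arg(1+R_w)|\le|\arg R_w|$. If $w$ is a gate, it has a leaf child, so $|R_w|\le|\lambda|/|1+\lambda|\le1$. Then $|\arg(1+R_w)|\le|\arg R_w|/2$. This completes the induction, so $I(T,\lambda)\ne0$. Thus (A1) holds for both polynomials.

All degrees are at most $m$. If $|\lambda|\le1/(4m)$, induction gives $|R_v|\le1/(2m)$, so again $I(T,\lambda)\ne0$. The parameters of the polynomial $I(T,\cdot)$ therefore have modulus at most $4m$. This gives (A3) and (A4) for it.

Every vertex is within distance $\ell$ of the root of a branch $P_4^\bullet$. So there are at least $n/m\ge\lceil\delta n\rceil$ such branches, and they are disjoint. Fix an independent set outside the non-root vertices of these branches. The three non-root vertices of each branch then contribute a factor $1+z$ or $(1+z)(1+2z)$. This proves (A2) for both polynomials.
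\end{proof}

\subsection{The Zeros of the Pieces}

\begin{lemma}\label{pieces}
With probability $1-O(n^{-10})$, the following hold in $T_n$.
\begin{itemize}
\item[(i)] Each piece has at most $C_1$ parameters of modulus at least $n^{\epsilon/2}$, and none of modulus at least $n^{21}$.
\item[(ii)] For all $x\ge n^\epsilon/2$, at most $C+n^{1+3\epsilon/2}x^{-4/3}$ pieces have a parameter of modulus at least $x$.
\end{itemize}
Furthermore, for fixed $1\le s<\gamma$ and any $M\ge n^{1/5}$:
\begin{itemize}
\item[(iii)] With probability $1-o(1)$, all parameters of pieces have modulus less than $n/2$.
\item[(iv)] Except with probability at most $n^{1+o(1)}M^{-2s}+O(n^{-10})$, all parameters of pieces with modulus at least $M/2$ are positive reals.
\end{itemize}
\end{lemma}
\begin{proof}
We work on the event that $T_n$ is tame. One-vertex pieces have the single parameter $1$, and we ignore them.

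For a rooted tree $t$, put $\Psi_j(t):=0$ if $t$ has more than $m$ vertices of depth at most $2\ell$. Otherwise let $\Psi_j(t)$ be the maximum of $\prod_iu(t_i)$ over all ways to cut at most $4j$ vertices of depth at most $\ell$. In such a cutting, at most $m$ vertices in total have depth at most $\ell$ in their own components, and the parents of the cut vertices are among them. So $k$ cuts have at most $m^k$ allowed gluings. By Lemma \ref{cut}, for any fixed $s$ with $\E u(\tau)^s<\infty$,
\begin{equation}\label{moment}
\E\Psi_j(\tau)^s\le\sum_{k\le4j}m^k(\E u(\tau)^s)^{k+1}\le m^{5j}.
\end{equation}
By Lemma \ref{gamma}, this includes $s=1$ and $s=4/3$.

Say that a rooted subtree $\hat t$ of $T_n$ \emph{extends} a piece $t$ if it contains $t$, its root is in $t$, and each vertex of $\hat t-t$ adjacent to $t$ has at least two leaf children in $\hat t$. In that case Lemma \ref{blocks} and \eqref{prune} give
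\begin{equation}\label{extend}
e_j(t)\le(2m)^j\Psi_j(\hat t).
\end{equation}
The largest component of $T_n-t$ has at least $n/(2m)$ vertices, and its complement is a branch that extends $t$. So Lemma \ref{branch} and \eqref{moment} give, for all $j\geq1$ and $x>0$,
\begin{equation}\label{first}
\P\big(T_n\text{ is tame and some piece has }e_j>(2m)^jx\big)\le Cnm^{3/2}m^{5j}x^{-s}.
\end{equation}

\emph{Proof of (i).} Take $s=1$ and $x=n^{20}m^{6j}$, and sum over $j$. With the required probability, all pieces have $e_j\le n^{20}(2m^7)^j$ for all $j$. Then $Q_t$ has no zero in $|z|\le n^{-21}$, and $Q_t(n^{-\epsilon/4})\le n^{21}$. Jensen's formula on the circle $|z|=n^{-\epsilon/4}$ bounds the number of parameters of modulus at least $n^{\epsilon/2}$ by $84/\epsilon$.

\emph{Proof of (iii).} If $e_j(t)\le x^j$ for all $j\ge1$, then $Q_t$ has no zero in $|z|\le1/(2x)$. So all parameters of $t$ have modulus less than $2x$. Use this with $x=n/4$, and sum \eqref{first} over $j\ge1$ with $s=4/3$.

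\emph{Proof of (ii).} For $n^\epsilon/8\le x\le n$, call a piece heavy if $e_j>x^j$ for some $j\ge1$. Root $T_n$ at vertex $1$, and let $Z$ count the heavy pieces not containing the root. By \eqref{moment},
$$\P\big(\Psi_j(\tau)>(x/2m)^j\text{ for some }j\geq1\big)\le p:=m^7x^{-4/3}.$$
Let $k:=\lceil20/\epsilon\rceil$. Given $k$ of the pieces counted by $Z$, cut their top vertices. The components rooted at these vertices extend the respective pieces, since no leaf has been cut. There are at most $n^k$ gluings. By \eqref{extend} and Lemma \ref{cut},
$$\E\big[Z(Z-1)\cdots(Z-k+1)\,1_{\{T_n\text{ tame}\}}\big]\le Cn^{3/2}(np)^k.$$
So $T_n$ is tame with $Z\ge n^{1+\epsilon}p+2k$ with probability at most $Cn^{3/2-\epsilon k}$. Take a union bound over the powers of two $x$ in the range. A piece that is not heavy has no parameter of modulus at least $2x$, so (ii) follows by monotonicity.

\emph{Proof of (iv).} Summing \eqref{first} over $j\ge2$ shows that, with the stated probability, every piece has $e_j\le(M/8)^j$ for all $j\ge2$. Let $Q_t(z)=0$ with $|z|\le2/M$. Then $|1+e_1z|\le\sum_{j\ge2}4^{-j}=1/12$, so $e_1|z|\ge11/12$. If $z$ is not real, take imaginary parts in $Q_t(z)=0$ and use $|\operatorname{Im}z^j|\le j|z|^{j-1}|\operatorname{Im}z|$. This gives $e_1|z|\le\sum_{j\ge2}j4^{-j}=7/36$, a contradiction. So $z$ is real, and hence negative.
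\end{proof}

\begin{lemma}[\textbf{Decoupling}]\label{decouple}
Suppose $T$ is tame and satisfies Lemma \ref{pieces}(i). Then each parameter of $T$ of modulus at least $n^\epsilon$ is $1+O(n^{-2})$ times a parameter of $T-B$, and conversely. Moreover $\nu_T(x)\le\nu_{T-B}(x/2)$ for $x\ge n^\epsilon$.
\end{lemma}
\begin{proof}
The parameters of $T-B$ are those of the pieces. Let $\mathcal D$ be the union of the discs $|\lambda+\zeta|<n^{-3}|\zeta|$ over these parameters. Let $\lambda\notin\mathcal D$ with $|\lambda|\ge n^\epsilon/2$. For every piece $t$, property (i) gives
$$\frac{I(t,|\lambda|)}{|I(t,\lambda)|}\le\prod_\zeta\frac{|\lambda|+|\zeta|}{|\lambda+\zeta|}\le(1+O(n^{-\epsilon/2}))^m(1+2n^3)^{C_1}\le n^{4C_1}.$$

Expand $I(T,\lambda)$ according to the set $S$ of occupied gates. The term $S=\emptyset$ is $I(T-B,\lambda)$. Each gate in $S$ contributes a factor $\lambda$, removes $d$ one-vertex pieces, and deletes a vertex from at most two other pieces. An induced subgraph of $t$ has independence polynomial at most $I(t,|\lambda|)$ in modulus. By the choice of $d$,
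$$\Big|\frac{I(T,\lambda)}{I(T-B,\lambda)}-1\Big|\le\big(1+|\lambda||1+\lambda|^{-d}n^{8C_1}\big)^n-1=O(1/n).$$

So every zero of $I(T,\cdot)$ of modulus at least $n^\epsilon$ lies in $\mathcal D$. There are at most $n$ discs, so two points in one component of $\mathcal D$ have ratio $1+O(n^{-2})$. By Rouch\'e's theorem, each component that meets $\{|\lambda|\ge n^\epsilon\}$ contains equally many zeros of the two polynomials. All assertions follow.
\end{proof}

\begin{theorem}[\textbf{Zeros for Random Trees}]\label{zeros}
Fix $1\le s<\gamma$. There is $C_0$ such that the following hold.
\begin{itemize}
\item[(a)] With probability $1-O(n^{-10})$, $Q_{T_n}$ satisfies (A3) and all its parameters have modulus at most $2n^{21}$. With probability $1-o(1)$, they all have modulus at most $n$.
\item[(b)] For $n^{1/5}\le M\le\delta^{50}n$, both $Q_{T_n}$ and its reversal are $M$-admissible, except with probability at most $n^{1+o(1)}M^{-2s}+O(n^{-10})$.
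\end{itemize}
\end{theorem}
\begin{proof}
For $x\le n^\epsilon$, condition (A3) follows from $\nu(x)\le n$. For $x\ge n^\epsilon$, it follows from Lemma \ref{decouple} and Lemma \ref{pieces}(i),(ii). The bounds on the moduli follow from Lemma \ref{decouple} and Lemma \ref{pieces}(i),(iii), and (A4) follows from Lemma \ref{decouple} and Lemma \ref{pieces}(iv). Lemmas \ref{tame} and \ref{sector} give the remaining conditions.
\end{proof}

\subsection{Proofs of the Main Theorems}

For the lower bounds we plant a tree from Lemma \ref{gadget}. Fix small $\epsilon,\eta>0$, and take $d$ larger than the degree bound in that lemma. Given $Y=n^b$ with $b>0$ fixed, let $\mathcal A$ be the class of trees whose root has $d$ leaf children and one further child, carrying a tree $g\in\mathcal H_Y$. Let $X$ count the branches of $T_n$ in $\mathcal A$. In such a branch the root is a gate and $g$ is a piece. By Lemmas \ref{branch} and \ref{gadget},
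\begin{equation}\label{plant}
cn^{1-(2\gamma+\eta)b}\le\E X\le Cn^{1-2b},\qquad\E X(X-1)=(1+o(1))(\E X)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $M=n^{1-50\epsilon}$ in Theorems \ref{abstract} and \ref{zeros}. Infinite log-concavity fails with probability at most $n^{1-2s(1-50\epsilon)+o(1)}+O(n^{-10})$. Letting $s\uparrow\gamma$ and $\epsilon\downarrow0$ gives the upper bound $n^{1-2\gamma+o(1)}$.

It remains to bound from below the probability of the event $\mathcal E$ that log-concavity fails. Take $b=1+3\epsilon$. Condition on a given vertex set forming a given branch in $\mathcal A$. The rest of the tree, $T'$, is uniform on the remaining $n-O(\log n)$ labels. By Theorem \ref{zeros}(a) and \eqref{minsum} with $y=1/n$, with probability $1-o(1)$ its parameters satisfy
$$e_1(T')\le\sum_\zeta|\zeta|\le Cn^{1+2\epsilon}=o(Y).$$

An independent set containing the root of the branch has size at most $\alpha(T_n)-d+1\le\alpha(T_n)-3$. So $Q_{T_n}$ agrees with $Q_{T'}Q_g(1+z)^d$ up to degree $2$. By Lemma \ref{gadget},
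$$e_1(T_n)=e_1(T')+e_1(g)+d=o(Y_g),\qquad e_2(T_n)\ge e_2(g)=(1+o(1))Y_g^2.$$
Thus $e_1^2<e_0e_2$, and $\mathcal E$ occurs. Summing over the possible branches gives $\E[X1_{\mathcal E}]\ge(1-o(1))\E X$. Since $\E X\to0$, \eqref{plant} yields
$$\P(\mathcal E)\ge\E[X1_{\mathcal E}]-\E X(X-1)\ge cn^{1-(2\gamma+\eta)(1+3\epsilon)}.$$
Let $\epsilon,\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Note that $1-2\gamma(1-\beta)=-2\gamma(\kappa-\beta)$, and that reversal preserves $PF_r$.

Let $0<\beta<\kappa$ and $M=n^{1-\beta-26\epsilon}$. Since $1-\beta>1/4$, this is in the permitted range for small $\epsilon$. Theorems \ref{abstract} and \ref{zeros} give
$$\P(r(T_n)\le n^\beta)\le n^{1-2s(1-\beta-26\epsilon)+o(1)}+O(n^{-10}).$$
Letting $s\uparrow\gamma$ and $\epsilon\downarrow0$ proves the upper bound on this probability.

Now let $0<\beta<1$ and $b=1-\beta+3\epsilon$. Suppose $X\ge1$, and discard events of total probability $O(n^{-10})$. By Hurwitz's theorem, the piece $g$ has $Q_g(z)=0$ at a point $z=(1+o(1))i/Y_g$. By Lemma \ref{decouple}, $Q_{T_n}$ has a zero $z_0$ with $\arg z_0=\pi/2+o(1)$ and $|z_0|\le2/Y$. By Theorem \ref{zeros}(a) and \eqref{minsum},
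$$\log Q_{T_n}(16|z_0|)\le\sum_\zeta\log(1+32|\zeta|/Y)\le C\log n\sum_\zeta\min(1,|\zeta|/Y)\le C(1+n^{\beta-\epsilon})\log n.$$
Lemma \ref{schoen} gives $r(T_n)\le n^\beta$. By the second moment method and \eqref{plant},
$$\P(r(T_n)\le n^\beta)\ge\frac{\E X}{1+(1+o(1))\E X}-O(n^{-10}),\qquad\E X\ge cn^{1-(2\gamma+\eta)(1-\beta+3\epsilon)}.$$
For $\beta<\kappa$, letting $\epsilon,\eta\downarrow0$ gives the matching lower bound. For $\beta>\kappa$ and small $\epsilon,\eta$, we have $\E X\to\infty$, so the probability tends to $1$. Together these prove that $\log r(T_n)/\log n\to\kappa$ in probability.
\end{proof}

\section{Appendix: The Exponent $\gamma$}

\begin{lemma}\label{gamma}
$\E u(\tau)^{4/3}<\infty$ and $\E u(\tau)^2=\infty$. Hence $4/3\le\gamma\le2$.
\end{lemma}
\begin{proof}
Let $\rho$ be the probability that the root of $\tau$ is essential. Then $\rho=e^{-\rho}$, so $\rho=0.56714\ldots$ and $0.3216<\rho^2<0.3217$. Let $U$ be $u(\tau)$ conditioned on this event.

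Given the event, the number of children of the root having exactly one essential child is Poisson with mean $\rho e^{-\rho}=\rho^2$. For each such child, the two trees in \eqref{urec} are independent copies of $\tau$ conditioned to have an essential root. Thus
\begin{equation}\label{rde}
U\stackrel{d}{=}\prod_{i=1}^{\mathrm{Poisson}(\rho^2)}\Big(1+\frac{U_i}{U_i'}\Big),
\end{equation}
where the $U_i,U_i'$ are independent copies of $U$. By symmetry $\E[U_1'/(U_1+U_1')]=1/2$. So $\E U^{-1}=e^{-\rho^2/2}<0.8515$.

Let $y_h$ be the expectation of $U^{4/3}$ restricted to trees of height at most $h$. Then $y_0\le1$. In a tree of height at most $h+2$, each $U_i$ comes from a tree of height at most $h$. By Minkowski's inequality and $\E U^{-4/3}\le\E U^{-1}$,
$$y_{h+2}\le\exp\Big(0.3217\big[(1+(0.8515\,y_h)^{3/4})^{4/3}-1\big]\Big).$$
At $y_h=3$ the right side is less than $2.96$. So $y_h\le3$ for all even $h$, and $\E U^{4/3}\le3$.

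Suppose $y:=\E U^2<\infty$. By Jensen's inequality, $\E[U_1/U_1']\ge1$ and $\E U^{-2}\ge e^{-\rho^2}$. Using \eqref{rde} and $e^x\ge ex$,
$$y\ge\exp\big(2\rho^2+\rho^2e^{-\rho^2}y\big)\ge e\rho^2e^{\rho^2}y>1.2\,y,$$
which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{asw} M. Aissen, I. J. Schoenberg and A. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. 2 (1952), 93--103.
\bibitem{amse} Y. Alavi, P. J. Malde, A. J. Schwenk and P. Erd\H{o}s, \emph{The vertex independence sequence of a graph is not constrained}, Congr. Numer. 58 (1987), 15--23.
\bibitem{bg} A. Basit and D. Galvin, \emph{On the independent set sequence of a tree}, arXiv:2006.12562.
\bibitem{branden} P. Br\"and\'en, \emph{Iterated sequences and the geometry of zeros}, J. Reine Angew. Math. 658 (2011), 115--131.
\bibitem{cs} M. Chudnovsky and P. Seymour, \emph{The roots of the independence polynomial of a clawfree graph}, J. Combin. Theory Ser. B 97 (2007), 350--357.
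\bibitem{cc} T. Craven and G. Csordas, \emph{Iterated Laguerre and Tur\'an inequalities}, J. Inequal. Pure Appl. Math. 3 (2002).
\bibitem{fang} E. X. Fang, J. Lu, E. Nevo, Y. Yao and H. Zheng, \emph{Unimodality of independence polynomials for sufficiently large forests}, arXiv:2609.20961.
\bibitem{galvin} D. Galvin, \emph{Trees with non log-concave independent set sequences}, arXiv:2502.10654.
\bibitem{heilman} S. Heilman, \emph{Independent sets of random trees and of sparse random graphs}, arXiv:2006.04756.
\bibitem{kl} O. Kadrawi and V. E. Levit, \emph{The independence polynomial of trees is not always log-concave starting from order 26}, Ars Math. Contemp. 25 (2025).
\bibitem{karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.
\bibitem{levit} V. E. Levit, \emph{Strict barrier log-concavity for all forests}, arXiv:2610.22098.
\bibitem{lm} V. E. Levit and E. Mandrescu, \emph{Partial unimodality for independence polynomials of K\"onig--Egerv\'ary graphs}, Congr. Numer. 179 (2006), 109--119.
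\bibitem{lvz} W. Li, K. Vallier and T. Zhang, \emph{Unimodality of forest independence polynomials}, arXiv:2610.07943.
\bibitem{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{ms} P. R. W. McNamara and B. E. Sagan, \emph{Infinite log-concavity: developments and conjectures}, Adv. in Appl. Math. 44 (2010), 1--15.
\bibitem{mich} W. Michalowski, \emph{An explicit uniform cubic wedge for consecutive Toeplitz minors of the Riemann xi coefficients}, arXiv:2607.16795.
\bibitem{schoenberg} I. J. Schoenberg, \emph{On the zeros of the generating functions of multiply positive sequences and functions}, Ann. of Math. 62 (1955), 447--471.
\bibitem{weitz} D. Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. STOC 2006, 140--149.
\bibitem{xzz} M. H. Y. Xie, C. X. T. Zhang and P. B. Zhang, \emph{A unified approach to infinite log-concavity of combinatorial sequences}, arXiv:2610.12237.
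\end{thebibliography}

\end{document}
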